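\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\title[The second-order Hydrogen Uncertainty Principle on Fock's sphere]
{The Second-Order Hydrogen Uncertainty Principle on Fock's Sphere:
A Short Proof of the Spectral Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Jleli and Samet showed that, for every \(d\ge2\), the sharp constant in
the second-order Hydrogen Uncertainty Principle is
\[
\mathcal H_d=\frac12\min\{d+1,c_d^*\},
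\]
where \(c_d^*\) is the only \(c\in(0,d+3)\) at which an explicit infinite
matrix \(S_c^{(d)}\) has norm one. We give a short proof based on Fock's
projection of momentum space onto \(\mathbb S^d\). There \(d+1\) is the
second Coulomb eigenvalue, and one orthogonality condition handles every
symmetry class except the one that produces \(c_d^*\). On that class,
the matrix \(S_c^{(d)}\) comes from a two-point interpolation formula.
The method also gives a short proof of the recursive approximation of
\(c_2^*\) and \(c_3^*\) found by Jleli and Samet, with smaller error
bounds.
\end{abstract}

\maketitle

\section{Introduction and main results}

An uncertainty principle limits how far a function can concentrate when
its derivatives are controlled; see the survey \cite{FollandSitaram}.
Measuring concentration by the Coulomb potential leads to the Hydrogen
Uncertainty Principle
\[
\|\nabla u\|_2\,\|u\|_2
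\ge\frac{d-1}{2}\int_{\mathbb R^d}\frac{|u|^2}{|x|}\,dx,
\qquad u\in H^1(\mathbb R^d),\quad d\ge2,
\]
which expresses the stability of the hydrogen atom
\cite{LiebSeiringer}. Its second-order version is obtained by putting a
gradient field in place of \(u\), and has the sharp constant
\[
\mathcal H_d
=\inf_{u\in W^{2,2}(\mathbb R^d)\setminus\{0\}}
\frac{\|\Delta u\|_2\,\|\nabla u\|_2}{J(u)},
\qquad
J(u)=\int_{\mathbb R^d}\frac{|\nabla u|^2}{|x|}\,dx.
\]

In high dimensions this constant was found by Cazacu, Flynn and Lam
\cite{CazacuFlynnLam} (\(d\ge5\)) and by Huang and Ye \cite{HuangYe}
(\(d=4\)).

\begin{theoremA}
If \(d\ge4\), then \(\mathcal H_d=(d+1)/2\), and \((1+|x|)e^{-|x|}\) is a
minimizer.
\end{theoremA}

Both proofs expand \(u\) in spherical harmonics and apply weighted Hardy
inequalities to the coefficients. Chen and Tang \cite{ChenTang}
discovered that non-radial functions do better when \(d=2,3\). The upper
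bounds below are theirs, and the lower bounds come from \cite{HuangYe}.

\begin{theoremB}
In dimensions two and three,
\[
\frac{3+6\sqrt2}{14}\le\mathcal H_2\le\frac{\sqrt3}{2},
\qquad
\frac74\le\mathcal H_3\le\frac{2\sqrt{21}}{5}.
\]
\end{theoremB}

Jleli and Samet \cite{JleliSamet} then characterized \(\mathcal H_d\) in
all dimensions. They treat the radial sector by completing a square and
the sectors of degree at least two by an estimate from
\cite{CazacuFlynnLam}. In the remaining sector they use a Laguerre
basis, compute a Gram matrix from a generating function in two
variables, and remove the odd indices by a Schur test. Subsequently,
Huang and Ye \cite{HuangYeJacobi} described \(\mathcal H_2\) and
\(\mathcal H_3\) by continued fractions and obtained
\(\mathcal H_2\approx0.84478056\), \(\mathcal H_3\approx1.82348779\).
Starting from the sector estimates of \cite{HuangYe}, they split the
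first sector into two coupled Coulomb channels and compute the coupling
from Laguerre generating functions, separately for \(d=2\) and \(d=3\).

The purpose of this paper is to give a simpler proof of the
characterization in \cite{JleliSamet}. Its statement requires some
notation. Let \(\mathbb N_0=\{0,1,2,\ldots\}\) and
\(\lambda_j=4j+d+3\) for \(j\ge-1\). For \(j\in\mathbb N_0\) and
\(0<c<d+3\), put
\begin{equation}\label{eq-coefficients}
\varepsilon_j
=\frac{(d-1)^2\,(2j+d)!}{2^{d+1}(2j)!\,\lambda_{j-1}\lambda_j},
\qquad
h_j=\sum_{i=0}^j\varepsilon_i,
\qquad
\gamma_j(c)
=\frac{2^{d+3}c\,\lambda_j^2\,(2j)!}{(d-1)^2(\lambda_j-c)(2j+d+2)!},
\end{equation}
and
\[
S_c^{(d)}
=\Bigl(\sqrt{\gamma_j(c)}\;h_{\min\{j,k\}}\sqrt{\gamma_k(c)}\Bigr)_{j,k\ge0}.
\]
The main result is the following, which is
\cite[Theorem~1.1]{JleliSamet}.

\begin{theorem}[Jleli--Samet]\label{thm:main}
Let \(d\ge2\). For \(0<c<d+3\), the matrix \(S_c^{(d)}\) is a positive
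Hilbert--Schmidt operator on \(\ell^2(\mathbb N_0)\). The equation
\(\|S_c^{(d)}\|_{\ell^2\to\ell^2}=1\) has exactly one solution
\(c_d^*\in(0,d+3)\), and
\[
\mathcal H_d=\frac12\min\{d+1,c_d^*\}.
\]
\end{theorem}

The proof has three steps. First, we apply Fock's transformation
\cite{Fock,BanderItzykson} to each component of \(\nabla u\). It turns
the Coulomb form into an operator on \(\mathbb S^d\) with eigenvalues
\(\frac1{d-1},\frac1{d+1},\frac1{d+3},\ldots\). Outside a single
symmetry class, gradient fields are orthogonal to the top eigenfunction.
This gives the value \(d+1\), and replaces the separate arguments for the
radial sector, the higher sectors and the odd indices. Second, on the
remaining class the problem is to find the norm of a convex combination
\(T\) of two diagonalizable operators \(K_0\) and \(K_2\). Their inverse
squares differ by a multiplication operator, from which \(K_0-K_2\) can
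be read off. Third, \(I-S_c^{(d)}\) is congruent to \(I-cT\). Thus
\(c_d^*=1/\|T\|\), and no study of the continuity or monotonicity of
\(c\mapsto\|S_c^{(d)}\|\) is needed.

The operators \(K_0\) and \(K_2\) are the momentum-space form of the two
channels used for \(d=2,3\) in \cite{HuangYeJacobi}. Our passage to
differences of consecutive eigenfunctions corresponds to the tail sums
in \cite{JleliSamet,HuangYeJacobi}. The Fourier transform was applied to
higher-order Heisenberg inequalities in \cite{DoLamLuNguyen}. We use no
result of these papers, and we do not use Theorems~A and~B. The only
inputs are classical formulas, stated where they are needed.

Two immediate bounds on \(\|T\|\) decide which term gives the minimum, and
so recover \cite[Corollaries~1.2 and~1.3]{JleliSamet}.

\begin{corollary}\label{cor:dimensions}
If \(d\ge4\), then \(c_d^*>d+1\) and \(\mathcal H_d=(d+1)/2\). If
\(d\in\{2,3\}\), then \(c_d^*<d+1\) and \(\mathcal H_d=c_d^*/2\).
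\end{corollary}

The operator \(T\) also explains the approximation scheme of
\cite{JleliSamet}. For \(d\in\{2,3\}\) and \(0<c<d+1\), start from
\(\mathbb A_0=1\), \(\mathbb F_0=1/\varepsilon_0\), and iterate
\begin{equation}\label{eq-recursion}
\mathbb F_{j+1}=\mathbb F_j-\gamma_j(c)\mathbb A_j,
\qquad
\mathbb A_{j+1}=\mathbb A_j+\varepsilon_{j+1}\mathbb F_{j+1}.
\end{equation}
At level \(m\in\mathbb N_0\), one solves
\begin{equation}\label{eq-scalar}
\mathbb F_{m+1}(c)=\mathfrak b_m(c)\,\mathbb A_m(c),
\qquad 0<c<d+1,
\end{equation}
where
\begin{equation}\label{eq-frakb}
\mathfrak b_m(c)=
\begin{cases}
\dfrac{8c(4m+5)(4m+9)}
{(m+2)(2m+3)\bigl(16m^2+56m+45-(4m+7)c\bigr)},&d=2,\\[4mm]
\dfrac{16c}{(m+2)\bigl(24m^2+96m+90-(6m+11)c\bigr)},&d=3.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:quantitative}
Let \(d\in\{2,3\}\).
\begin{itemize}
\item[\rm(i)] For every \(m\in\mathbb N_0\), equation \eqref{eq-scalar}
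has a least solution \(\underline c_{d,m}\).
\item[\rm(ii)] The sequence \((\underline c_{d,m})_{m\ge0}\) increases
strictly to \(c_d^*\).
\item[\rm(iii)] For every \(m\in\mathbb N_0\),
\[
0<c_2^*-\underline c_{2,m}<\frac1{14(m+1)^3},
\qquad
0<c_3^*-\underline c_{3,m}<\frac1{4(m+1)^4}.
\]
\end{itemize}
\end{theorem}

This is \cite[Theorem~1.4]{JleliSamet}, except that the error bounds
there are \(2/(15m^3)\) and \(27/(100m^4)\), for \(m\ge1\). Dividing by
two gives enclosures of \(\mathcal H_2\) and \(\mathcal H_3\).

Section~\ref{sec2} transfers the problem to the sphere, and
Section~\ref{sec3} reduces it to one variable. Theorem~\ref{thm:main} and
Corollary~\ref{cor:dimensions} are proved in Section~\ref{sec4}.
Section~\ref{sec5} is needed only for Theorem~\ref{thm:quantitative}.

\section{Fock's transformation and linearization}\label{sec2}

Fix \(d\ge2\). Let \(K\) be the operator on \(L^2(\mathbb S^d)\) that
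multiplies spherical harmonics of degree \(n\) by \((2n+d-1)^{-1}\). We
use the stereographic projection
\[
\omega(\xi)=\frac{(2\xi,\,1-|\xi|^2)}{1+|\xi|^2}\in\mathbb S^d,
\qquad
\rho(\xi)=\frac{2}{1+|\xi|^2},
\qquad \xi\in\mathbb R^d,
\]
for which (see \cite[Section~4.4]{LiebLoss})
\begin{equation}\label{eq-stereo}
d\omega=\rho^d\,d\xi,
\qquad
|\omega(\xi)-\omega(\xi')|^2=\rho(\xi)\rho(\xi')\,|\xi-\xi'|^2.
\end{equation}
With \(\widehat\psi\) denoting the unitary Fourier transform, set
\[
(U\psi)(\omega(\xi))=\sqrt2\,\rho(\xi)^{-(d+1)/2}\,\widehat\psi(\xi).
\]
The next lemma is Fock's classical solution of the Coulomb problem
\cite{Fock,BanderItzykson}. We recall the proof.

\begin{lemma}\label{lem:Fock}
The map \(U:H^1(\mathbb R^d;\mathbb C)\to L^2(\mathbb S^d;\mathbb C)\) is
unitary, and
\begin{equation}\label{eq-Fock}
\int_{\mathbb R^d}\frac{|\psi|^2}{|x|}\,dx=\langle KU\psi,U\psi\rangle.
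\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-stereo},
\(\|U\psi\|_2^2=\int(1+|\xi|^2)|\widehat\psi|^2\,d\xi\), so \(U\) is
unitary.

Let \(Y\) be a spherical harmonic of degree \(n\). Consider the function
on \(\mathbb R^{d+1}\) equal to \(r^nY\) for \(r\le1\) and to
\(r^{1-d-n}Y\) for \(r\ge1\). It is continuous, harmonic off the sphere,
and vanishes at infinity. Its radial derivative drops by \((2n+d-1)Y\)
across the sphere, so it is the Newtonian potential of
\((2n+d-1)Y\,d\omega\). Taking \(r=1\), we see that \(K\) has the kernel
\[
\kappa\,|\omega-\omega'|^{1-d},
\qquad
\kappa=\frac1{(d-1)|\mathbb S^d|}
=\frac{\Gamma\bigl(\frac{d-1}2\bigr)}{4\pi^{(d+1)/2}}.
\]
For a Schwartz function \(\psi\), the formula for the Fourier transform
of \(|x|^{-1}\) (see \cite[Theorem~5.9]{LiebLoss}) gives
\[
\int_{\mathbb R^d}\frac{|\psi|^2}{|x|}\,dx
=2\kappa\iint
\frac{\widehat\psi(\xi)\,\overline{\widehat\psi(\xi')}}
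{|\xi-\xi'|^{d-1}}\,d\xi\,d\xi'.
\]
By \eqref{eq-stereo}, the right-hand side is
\(\langle KU\psi,U\psi\rangle\). Density extends \eqref{eq-Fock} to
\(H^1\).
\end{proof}

Write points of \(\mathbb S^d\) as
\(\omega=(\sqrt{1-t^2}\,\theta,\,t)\), with \(\theta\in\mathbb S^{d-1}\)
and \(-1\le t\le1\). Under the projection, \(\theta=\xi/|\xi|\). Define
the positive operator
\[
Mf=\sum_{i=1}^d\theta_i\,K(\theta_if),
\qquad f\in L^2(\mathbb S^d).
\]

\begin{proposition}\label{prop:M}
We have \(2\mathcal H_d=1/\|M\|\).
\end{proposition}

\begin{proof}
We first linearize by scaling, as in \cite{CazacuFlynnLam,HuangYe}.
Replacing \(u\) by \(u(s\,\cdot)\) changes the quotient
\((\|\Delta u\|_2^2+\|\nabla u\|_2^2)/J(u)\) into
\((s\|\Delta u\|_2^2+s^{-1}\|\nabla u\|_2^2)/J(u)\). Minimizing over
\(s>0\) gives
\[
2\mathcal H_d=\inf_{u\ne0}\frac{\|\Delta u\|_2^2+\|\nabla u\|_2^2}{J(u)}.
\]
Both forms split over real and imaginary parts, so we may allow complex
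\(u\). Put \(f=U(-\Delta)^{1/2}u\). Then
\(U\partial_ku=\mathrm i\,\theta_kf\), and Lemma~\ref{lem:Fock} yields
\[
\|\Delta u\|_2^2+\|\nabla u\|_2^2=\|f\|_2^2,
\qquad
J(u)=\langle Mf,f\rangle.
\]
Every smooth \(f\) vanishing near the two poles arises from a Schwartz
function \(u\), and such \(f\) are dense in \(L^2(\mathbb S^d)\).
\end{proof}

Since \(M\) has a real kernel, we work with real functions from now on.

\section{Reduction to one variable}\label{sec3}

Let \(\nu=(d-1)/2\), so that
\(d\omega=(1-t^2)^{\nu-1/2}\,dt\,d\theta\). For \(\alpha>0\), the
Gegenbauer polynomial \(C_n^\alpha\) has degree \(n\) and the parity of
\(n\). With \(C_{-2}^\alpha=C_{-1}^\alpha=0\), one has
\cite[Section~4.7]{Szego}
\begin{gather}
\int_{-1}^1C_n^\alpha\,C_{n'}^\alpha\,(1-t^2)^{\alpha-1/2}\,dt
=\frac{2^{1-2\alpha}\pi\,\Gamma(n+2\alpha)}
{n!\,(n+\alpha)\,\Gamma(\alpha)^2}\,\delta_{nn'},
\label{eq-orthogonality}\\
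C_n^{\alpha+1}-C_{n-2}^{\alpha+1}=\frac{n+\alpha}{\alpha}\,C_n^\alpha.
\label{eq-contiguous}
\end{gather}
We also recall separation of variables on the sphere
\cite[Chapter~1]{DaiXu}. The Laplacian is
\begin{equation}\label{eq-Laplacian}
\Delta_{\mathbb S^d}
=(1-t^2)\,\partial_t^2-d\,t\,\partial_t
+\frac{\Delta_{\mathbb S^{d-1}}}{1-t^2}.
\end{equation}
If \(Y\) is a spherical harmonic of degree \(\ell\) on
\(\mathbb S^{d-1}\), then
\(Y(\theta)(1-t^2)^{\ell/2}C_n^{\nu+\ell}(t)\) is a spherical harmonic of
degree \(n+\ell\) on \(\mathbb S^d\).

Let \(\mathcal E\) be the Hilbert space of even functions on \((-1,1)\)
with the inner product
\[
\langle\phi,\chi\rangle
=\frac{\nu^2\,\Gamma(\nu+2)^2}{\pi}
\int_{-1}^1\phi\,\chi\,(1-t^2)^{\nu-1/2}\,dt.
\]
The constant in front serves only to match \eqref{eq-coefficients}. Each
of the families
\[
a_j=C_{2j}^{\nu},
\qquad
b_j=(1-t^2)\,C_{2j}^{\nu+2},
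\qquad j\in\mathbb N_0,
\]
is an orthogonal basis of \(\mathcal E\). Define positive
Hilbert--Schmidt operators on \(\mathcal E\) by
\[
K_0a_j=\frac{a_j}{\lambda_{j-1}},
\qquad
K_2b_j=\frac{b_j}{\lambda_j},
\qquad
T=\frac1d\,K_0+\frac{d-1}{d}\,K_2.
\]
Expanding \(\phi\in\mathcal E\) in the appropriate basis, we get
\begin{equation}\label{eq-channels}
K(Y\phi)=Y\,K_\ell\phi
\quad\text{if \(Y(\theta)\) is a spherical harmonic of degree }
\ell\in\{0,2\}.
\end{equation}

\begin{proposition}\label{prop:T}
We have \(\|M\|=\max\bigl\{\frac1{d+1},\|T\|\bigr\}\).
\end{proposition}

\begin{proof}
The function \(\theta_i\theta_k-\delta_{ik}/d\) is a spherical harmonic
of degree two. Hence, for \(\phi\in\mathcal E\), \eqref{eq-channels}
gives
\[
M(\theta_k\phi)
=\sum_{i=1}^d\theta_i
\left[\frac{\delta_{ik}}d\,K_0\phi
+\Bigl(\theta_i\theta_k-\frac{\delta_{ik}}d\Bigr)K_2\phi\right]
=\theta_k\,T\phi.
\]
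Thus the orthogonal sum
\(\mathcal V=\theta_1\mathcal E\oplus\cdots\oplus\theta_d\mathcal E\)
reduces \(M\), and \(M\) has norm \(\|T\|\) on \(\mathcal V\).

Let \(f\in\mathcal V^\perp\). Since \(\theta_i\in\mathcal V\), each
\(\theta_if\) has mean zero. On functions of mean zero we have
\(K\le1/(d+1)\), so
\[
\langle Mf,f\rangle
\le\frac1{d+1}\sum_{i=1}^d\|\theta_if\|_2^2
=\frac{\|f\|_2^2}{d+1}.
\]
Equality holds for \(f=\sqrt{1-t^2}\in\mathcal V^\perp\), because then
\(\theta_if=\omega_i\) has degree one.
\end{proof}

\section{Spectral decomposition and the discrete operator}\label{sec4}

\subsection{The difference of the two channels}

Write
\[
T=K_2+G,
\qquad
G=\frac1d\,(K_0-K_2).
\]
The first term is diagonal in the basis \((b_j)\). By
\eqref{eq-orthogonality} and \eqref{eq-coefficients},
\begin{equation}\label{eq-beta}
\beta_j:=\|b_j\|^2
=\frac{(d-1)^2\,(2j+d+2)!}{2^{d+3}(2j)!\,\lambda_j},
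\qquad
\gamma_j(c)=\frac{c}{(1-c/\lambda_j)\,\beta_j}.
\end{equation}
To compute \(G\), set \(b_{-1}=0\) and \(w_j=b_j-b_{j-1}\). By
\eqref{eq-contiguous},
\begin{equation}\label{eq-w}
w_j=\frac{2j+\nu+1}{\nu+1}\,(1-t^2)\,C_{2j}^{\nu+1}.
\end{equation}
This is an even polynomial of degree \(2j+2\). By
\eqref{eq-orthogonality} with \(\alpha=\nu+1\), it is orthogonal in
\(\mathcal E\) to the even polynomials of degree less than \(2j\).
Therefore
\begin{equation}\label{eq-two-spans}
w_j\in\operatorname{span}\{a_j,a_{j+1}\}
\cap\operatorname{span}\{b_{j-1},b_j\}.
\end{equation}

\begin{lemma}\label{lem:G}
For \(j,k\in\mathbb N_0\), we have
\(\langle Gw_j,w_k\rangle=\varepsilon_j\delta_{jk}\). Consequently, \(G\)
is positive and \(\langle Gb_j,b_k\rangle=h_{\min\{j,k\}}\).
\end{lemma}

\begin{proof}
Put \(p=\lambda_{j-1}\) and \(q=\lambda_j\). By \eqref{eq-two-spans}, the
expansion of \(w_j\) in eigenfunctions of either \(K_0\) or \(K_2\)
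involves only the eigenvalues \(1/p\) and \(1/q\). The identity
\(pq(p+q)/x=p^2+pq+q^2-x^2\) holds at \(x=p\) and at \(x=q\). Hence
\begin{equation}\label{eq-interpolation}
pq(p+q)\,K_\ell w_j=(p^2+pq+q^2)\,w_j-K_\ell^{-2}w_j,
\qquad \ell\in\{0,2\}.
\end{equation}
Since \((2n+d-1)^2=(d-1)^2+4n(n+d-1)\), we have
\(K^{-2}=(d-1)^2-4\Delta_{\mathbb S^d}\) on finite sums of spherical
harmonics. The operator \(-\Delta_{\mathbb S^{d-1}}\) has eigenvalue
\(0\) in degree zero and \(2d\) in degree two. Thus
\eqref{eq-Laplacian} and \eqref{eq-channels} give
\[
K_2^{-2}w_j-K_0^{-2}w_j=\frac{8d\,w_j}{1-t^2}.
\]
Subtract the two equations \eqref{eq-interpolation}. Using \eqref{eq-w}
and \(p+q=4(2j+\nu+1)\), we find
\[
Gw_j=\frac{8}{pq(p+q)}\,\frac{w_j}{1-t^2}
=\frac{2\,C_{2j}^{\nu+1}}{(\nu+1)\,pq}.
\]
Now \eqref{eq-w} and \eqref{eq-orthogonality}, with \(\alpha=\nu+1\),
yield
\[
\langle Gw_j,w_k\rangle
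=\frac{2\nu^2}{pq}\cdot\frac{(2j+d)!}{2^{d}\,(2j)!}\,\delta_{jk}
=\varepsilon_j\delta_{jk}.
\]
The other two assertions follow because \(b_j=w_0+\cdots+w_j\) and the
\(b_j\) span a dense subspace.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let \(0<c<d+3\). Since \(\|K_2\|=1/(d+3)\), the self-adjoint operator
\(R=(I-cK_2)^{-1/2}\) is bounded and has a bounded inverse. Identify
\(\mathcal E\) with \(\ell^2(\mathbb N_0)\) through the orthonormal basis
\(e_j=b_j/\sqrt{\beta_j}\). By \eqref{eq-beta},
\(\sqrt c\,Re_j=\sqrt{\gamma_j(c)}\,b_j\). Lemma~\ref{lem:G} therefore
says that
\[
S_c^{(d)}=c\,RGR.
\]
In particular, \(S_c^{(d)}\) is positive and Hilbert--Schmidt, and
\[
I-S_c^{(d)}=R\,(I-cT)\,R.
\]
Such a congruence preserves the sign (positive, zero or negative) of the
infimum of a quadratic form over the unit sphere. Hence
\(1-\|S_c^{(d)}\|\) and \(1-c\|T\|\) have the same sign. Moreover,
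\begin{equation}\label{eq-T-lower}
\|T\|\ge\langle Te_0,e_0\rangle
=\frac1{\lambda_0}+\frac{\varepsilon_0}{\beta_0}
=\frac1{d+3}+\frac4{(d^2-1)(d+2)},
\end{equation}
so \(1/\|T\|<d+3\). It follows that \(c_d^*=1/\|T\|\) is the only
solution of \(\|S_c^{(d)}\|=1\) in \((0,d+3)\). By
Propositions~\ref{prop:M} and~\ref{prop:T},
\(2\mathcal H_d=\min\{d+1,c_d^*\}\).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:dimensions}}

\begin{proof}
The triangle inequality gives
\begin{equation}\label{eq-T-upper}
\|T\|\le\frac1{d(d-1)}+\frac{d-1}{d(d+3)}.
\end{equation}
The right-hand side is less than \(1/(d+1)\) when \(d^2-3d-2>0\), that
is, when \(d\ge4\). On the other hand, \eqref{eq-T-lower} gives
\begin{equation}\label{eq-c-upper}
c_2^*\le\frac{15}8<3,
\qquad
c_3^*\le\frac{15}4<4.
\end{equation}
It remains to apply Theorem~\ref{thm:main}.
\end{proof}

\section{Quantitative approximation by truncation}\label{sec5}

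In this section \(d\in\{2,3\}\), \(m\in\mathbb N_0\) and \(N=m+1\).

\subsection{The recursion as an eigenvalue problem}

Following the truncation idea of Bazley and Fox \cite{BazleyFox}, we
raise to \(1/\lambda_N\) all eigenvalues of \(K_2\) below that level. That
is, we set
\[
D_mb_j=\max\Bigl\{\frac1{\lambda_N}-\frac1{\lambda_j},\,0\Bigr\}\,b_j,
\qquad
T_m=T+\frac{d-1}{d}\,D_m.
\]
The operator \(K_2+D_m-\lambda_N^{-1}I\) has range
\(\operatorname{span}\{b_0,\ldots,b_m\}\). Hence the space
\(\mathcal P_N=\operatorname{span}\{a_0,\ldots,a_N\}\) of even
polynomials of degree at most \(2N\) reduces \(T_m\). On its orthogonal
complement, \(T_m\le1/\lambda_N\). Since
\(\|T_m\|\ge\|T\|>1/\lambda_N\), the norm \(\|T_m\|\) is the largest
eigenvalue of \(T_m\) on \(\mathcal P_N\).

We need one telescoping sum, which also occurs in \cite{JleliSamet}. From
\eqref{eq-beta} and the identity
\((2k+d+1)(2k+d+2)-(2k+1)(2k+2)=d\lambda_k\), we obtain
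\begin{equation}\label{eq-tau}
\tau_j:=\sum_{k\ge j}\frac1{\beta_k}
=\frac{2^{d+3}(2j)!}{d(d-1)^2(2j+d)!},
\qquad
\varepsilon_j\tau_j
=\frac1d\Bigl(\frac1{\lambda_{j-1}}-\frac1{\lambda_j}\Bigr).
\end{equation}

\begin{lemma}\label{lem:eigenvalue}
A number \(c\in(0,d+1)\) solves \eqref{eq-scalar} if and only if \(1/c\)
is an eigenvalue of \(T_m\) on \(\mathcal P_N\).
\end{lemma}

\begin{proof}
For \(\phi\in\mathcal P_N\), put
\begin{equation}\label{eq-xAF}
x_j=\langle\phi,b_j\rangle,
\qquad
A_j=\Bigl(1-\frac c{\lambda_j}\Bigr)x_j,
\qquad
F_j=c\sum_{k\ge j}\frac{x_k}{\beta_k},
\end{equation}
and \(A_{-1}=0\). By \eqref{eq-two-spans}, \(x_j=x_N\) for all \(j\ge N\).
So \(\phi\mapsto(x_0,\ldots,x_N)\) is injective, and hence a bijection
from \(\mathcal P_N\) onto \(\mathbb R^{N+1}\). By \eqref{eq-beta} and
\eqref{eq-tau}, the numbers \(F_0,\ldots,F_N\) are uniquely determined by
\(A_0,\ldots,A_N\) through
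\begin{equation}\label{eq-F}
F_{j+1}=F_j-\gamma_j(c)A_j\quad(0\le j<N),
\qquad
\Bigl(1-\frac c{\lambda_N}\Bigr)F_N=c\,\tau_NA_N.
\end{equation}

The equation \(\phi=cT_m\phi\) need only be tested against
\(b_0,\ldots,b_N\), on which \(D_m\) vanishes. It therefore reads
\(A_j=c\langle\phi,Gb_j\rangle\) for \(0\le j\le N\). Take differences,
expand \(\phi=\sum_kx_kb_k/\beta_k\), and apply Lemma~\ref{lem:G}. The
equation becomes
\begin{equation}\label{eq-A}
A_j-A_{j-1}=\varepsilon_jF_j,
\qquad 0\le j\le N.
\end{equation}
Thus \(1/c\) is an eigenvalue exactly when \eqref{eq-F}--\eqref{eq-A} has
a nonzero solution.

Without the last condition in \eqref{eq-F}, the solutions are the
multiples of \((\mathbb A_j,\mathbb F_j)\), by \eqref{eq-recursion}.
Since \(\mathbb A_N=\mathbb A_m+\varepsilon_N\mathbb F_N\), that
condition is equivalent to
\[
\mathbb F_N
=\frac{c\,\lambda_m\lambda_N\,\tau_N}
{\lambda_m\lambda_N-(\lambda_m+4/d)\,c}\;\mathbb A_m;
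\]
the denominator is positive because \(c<\lambda_m\). Finally,
\(\tau_N=\frac8{(m+2)(2m+3)}\) if \(d=2\), and
\(\tau_N=\frac8{3(m+2)(2m+3)(2m+5)}\) if \(d=3\). In both cases the
fraction above equals \eqref{eq-frakb}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quantitative}}

\begin{proof}
We have \(1/\|T_m\|\le c_d^*<d+1\). Lemma~\ref{lem:eigenvalue} thus
proves (i), with
\[
\underline c_{d,m}=1/\|T_m\|.
\]
Let \(c=\underline c_{d,m}\), choose a unit vector
\(\phi\in\mathcal P_N\) with \(\phi=cT_m\phi\), and keep the notation
\eqref{eq-xAF}. Then \(x_N\ne0\). Otherwise \(A_N=F_N=0\), and solving
\eqref{eq-F}--\eqref{eq-A} backwards would give \(\phi=0\). For
\(m\ge1\), the operator \(T_{m-1}-T_m\) is diagonal in the basis
\((b_j)\), with nonnegative entries and a positive entry at \(b_N\).
Hence \(\|T_{m-1}\|\ge\langle T_{m-1}\phi,\phi\rangle>\|T_m\|\). So the
sequence \((\underline c_{d,m})\) is strictly increasing and stays
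strictly below \(c_d^*\). For (ii) and (iii), it remains to prove the
upper bounds in (iii).

Let \(X=\max_{k\ge1}|x_k|\), attained at some \(j\) with \(1\le j\le N\).
We have \(|x_0|\le\sqrt{\beta_0}\), and \(|F_i|\le c\,\tau_iX\) for
\(i\ge1\). Summing \eqref{eq-A} and using \eqref{eq-tau}, we get
\[
\Bigl(1-\frac c{\lambda_j}\Bigr)X
\le\Bigl(1-\frac c{\lambda_0}\Bigr)\sqrt{\beta_0}
+\frac cd\Bigl(\frac1{\lambda_0}-\frac1{\lambda_j}\Bigr)X.
\]
As \(\lambda_j\ge\lambda_1\), this gives
\[
X\le r(c)\sqrt{\beta_0},
\qquad
r(c)=\frac{1-c/\lambda_0}
{1-\frac c{d\lambda_0}-\frac{(d-1)c}{d\lambda_1}}.
\]
The function \(r\) is decreasing on \((0,\lambda_0)\). Since
\(\|K_2+D_m\|=\|K_2\|\), the bound \eqref{eq-T-upper} also holds for
\(T_m\). Therefore \(c\ge\frac53\) and \(r(c)\le\frac9{10}\) if \(d=2\),
while \(c\ge\frac{18}5\) and \(r(c)\le\frac57\) if \(d=3\).

Using \(\phi\) as a test function for \(T\) and exchanging the order of
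summation, we find
\[
\|T_m\|-\|T\|
\le\frac{d-1}d\,x_N^2\sum_{k>N}
\Bigl(\frac1{\lambda_N}-\frac1{\lambda_k}\Bigr)\frac1{\beta_k}
=\frac{d-1}d\,x_N^2\sum_{i>N}\frac{4\tau_i}{\lambda_{i-1}\lambda_i}.
\]
Here \(x_N^2\le r(c)^2\beta_0\), and
\[
\beta_0\tau_i\le\frac{(d+2)!}{d(d+3)(2i)^d},
\qquad
\lambda_{i-1}\lambda_i\ge16i^2,
\qquad
\sum_{i>N}i^{-d-2}\le\frac{N^{-d-1}}{d+1}.
\]
Consequently,
\[
c_d^*-c=c\,c_d^*\bigl(\|T_m\|-\|T\|\bigr)
\le\bigl(c_d^*\,r(c)\bigr)^2
\frac{(d-1)(d+2)!}{2^{d+2}d^2(d+1)(d+3)}\;N^{-d-1}.
\]
By \eqref{eq-c-upper}, the coefficient of \(N^{-d-1}\) is at most
\(\bigl(\frac{27}{16}\bigr)^2\frac1{40}<\frac1{14}\) if \(d=2\), and at
most \(\bigl(\frac{75}{28}\bigr)^2\frac5{144}<\frac14\) if \(d=3\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BanderItzykson}
M. Bander and C. Itzykson,
\emph{Group theory and the hydrogen atom (I)},
Rev. Mod. Phys. \textbf{38} (1966), 330--345.

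\bibitem{BazleyFox}
N. W. Bazley and D. W. Fox,
\emph{Truncations in the method of intermediate problems for lower bounds
to eigenvalues},
J. Res. Nat. Bur. Standards Sect. B \textbf{65B} (1961), 105--111.

\bibitem{CazacuFlynnLam}
C. Cazacu, J. Flynn and N. Lam,
\emph{Sharp second order uncertainty principles},
J. Funct. Anal. \textbf{283} (2022), 109659.

\bibitem{ChenTang}
X.-P. Chen and C.-L. Tang,
\emph{On the extremal functions of second order uncertainty principles:
symmetry and symmetry breaking}, preprint, 2025.

\bibitem{DaiXu}
F. Dai and Y. Xu,
\emph{Approximation Theory and Harmonic Analysis on Spheres and Balls},
Springer, 2013.

\bibitem{DoLamLuNguyen}
A. Do, N. Lam, G. Lu and V. H. Nguyen,
\emph{A Fourier approach to the sharp stability of Heisenberg Uncertainty
Principles of higher and fractional orders: a new perspective},
arXiv:2609.31949.

\bibitem{Fock}
V. Fock,
\emph{Zur Theorie des Wasserstoffatoms},
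Z. Phys. \textbf{98} (1935), 145--154.

\bibitem{FollandSitaram}
G. B. Folland and A. Sitaram,
\emph{The uncertainty principle: a mathematical survey},
J. Fourier Anal. Appl. \textbf{3} (1997), 207--238.

\bibitem{HuangYe}
X. Huang and D. Ye,
\emph{On sharp Heisenberg Uncertainty Principle and the stability},
arXiv:2510.00453.

\bibitem{HuangYeJacobi}
X. Huang and D. Ye,
\emph{Sharp low-dimensional constants in the second-order hydrogen
Heisenberg uncertainty principle via Jacobi chains},
arXiv:2611.16353.

\bibitem{JleliSamet}
M. Jleli and B. Samet,
\emph{The sharp constant in the second-order Hydrogen Uncertainty
Principle: spectral characterization and quantitative approximation},
arXiv:2610.34916.

\bibitem{LiebLoss}
E. H. Lieb and M. Loss,
\emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{LiebSeiringer}
E. H. Lieb and R. Seiringer,
\emph{The Stability of Matter in Quantum Mechanics},
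Cambridge Univ. Press, 2010.

\bibitem{Szego}
G. Szeg\H{o},
\emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
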